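\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\title[Kesten-McKay law for Markoff graphs]{A short proof of the Kesten-McKay law for the Markoff surface mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Courcy-Ireland and Magee that the eigenvalues of the Markoff graph mod $p$ obey the Kesten-McKay law, with an error of $O(6^L/p)$ in the $L$-th moment. The proof cuts the Markoff surface by planes through the origin and counts the roots of a polynomial in one variable.
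\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

In a large 3-regular graph with few short cycles, the eigenvalues are distributed approximately according to the Kesten-McKay density \cite{K}, \cite{McK},
\[
\rho_3(\lambda) = \frac{3}{2\pi} \frac{\sqrt{8-\lambda^2}}{9-\lambda^2} \, \mathbf{1}_{[-2\sqrt{2},2\sqrt{2}]}(\lambda).
\]
De Courcy-Ireland and Magee \cite{dCM} showed that this law holds for the graphs attached to the \emph{Markoff equation}
\begin{equation} \label{eqn:markoff}
x^2+y^2+z^2=xyz
\end{equation}
modulo a prime $p$. The vertex set $M(\F_p)$ consists of the solutions in $\F_p^3$ other than $(0,0,0)$. Each vertex is joined to its images under the \emph{Markoff moves}
\[
m_1 \colon x \mapsto yz-x, \qquad m_2 \colon y \mapsto xz-y, \qquad m_3 \colon z \mapsto xy-z.
\]
Each move is an involution that preserves \eqref{eqn:markoff} and changes only the coordinate shown. Let
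\[
\mu_p = \frac{1}{|M(\F_p)|} \sum_j \delta_{\lambda_j},
\]
where the $\lambda_j$ are the eigenvalues of the adjacency matrix. Our aim is to give a short proof of the main theorem of \cite{dCM}, in the following explicit form.

\begin{theorem} \label{thm:main}
For every prime $p \geq 5$ and every integer $L \geq 0$,
\[
\left| \int \lambda^L \, d\mu_p - \int \lambda^L \rho_3(\lambda) \, d\lambda \right| \leq 25 \cdot \frac{6^L}{p}.
\]
\end{theorem}

Theorem 1.1 of \cite{dCM} asserts an error of $O(C^L/p)$, uniformly in $p$ and $L$, with $C=2^{17}$ given as an admissible value. (Numbering and constants refer to the 2018 preprint.) Thus we obtain the same statement with $C=6$. Nothing is lost by assuming $p \geq 5$: the graph is empty for $p=3$, and for $p=2$ the inequality is trivial because both measures are probability measures on $[-3,3]$. The discrepancy bound $O(1/\log p)$ is deduced from the moment estimate in \cite[Section 8]{dCM}, and that deduction is unchanged.

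In Section~\ref{sec:moments}, we express the moments in terms of fixed points of words in the Markoff moves. In Section~\ref{sec:planes}, we parametrize the sections of the surface by the planes $y=sx$. In Section~\ref{sec:fixed}, we bound the number of fixed points on each section, using the fact that every letter of a reduced word raises the degree of the parametrization. Summing over words in Section~\ref{sec:proof} gives Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} contains some closing remarks. The only result we quote is the classical formula \eqref{eqn:tree} for the moments of $\rho_3$. Before starting, we describe the earlier proof and the sources of our ingredients.

The only earlier proof known to us is that of \cite{dCM}. It uses Fricke's trace identity to represent a word by a matrix in $\GL_2(\Z)$, passes to a power of that matrix, and then treats three cases. Torsion elements are classified by Kurosh's theorem. Parabolic elements are handled through the study of conic sections by Bourgain-Gamburd-Sarnak \cite{BGS}. The generic case rests on a bound of Cerbu-Gunther-Magee-Peilen \cite[Lemma 3.9]{CGMP}, whose proof goes through the Cayley cubic. The number of vertices is taken from Carlitz \cite{Car}. The argument below treats all words alike and uses none of these results.

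We keep from \cite{dCM} the reduction to fixed points. The plan of slicing the surface and counting the roots of a polynomial of degree about $2^{L+1}$ also appears there, as a heuristic \cite[Section 3]{dCM}. The obstacle noted by its authors is that the polynomial might vanish identically on some slices. The parametrization we use is the classical projection of a cubic surface from a singular point. Up to a common factor, the Laurent polynomials it leads to are specializations of the Markov polynomials of Itsara-Musiker-Propp-Viana \cite{IMPV}. The growth of their degrees is an analogue of the growth of integer solutions along Markoff's tree \cite{Mar}. It follows the Euclid tree, familiar from the work of Cohn \cite{Co} and Zagier \cite{Z}, and used by Concei\c{c}\~ao-Kelly-VanFossen \cite{CKV} to describe the degrees of polynomial solutions. Our contribution is to observe that, once the slices are chosen to pass through the origin, this growth removes the obstacle for every word, every slice, and every prime.

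\section{Method of moments} \label{sec:moments}

We follow \cite[Sections 2 and 7]{dCM}. Fix $p \geq 5$, and let $A$ be the sum of the three permutation matrices by which $m_1,m_2,m_3$ act on $M(\F_p)$. This is the adjacency matrix, with a loop contributing 1 to the diagonal.\footnote{As in \cite{dCM}, its entries are 0 or 1. Indeed, if $m_2$ and $m_3$, say, agree at a solution $(x,y,z)$, then $xz=2y$ and $xy=2z$. Hence $y^2=z^2=xyz/2$, so \eqref{eqn:markoff} gives $x=0$, and then $y=z=0$.}
A \emph{word} of length $L$ is a string $w=m_{i_L}\cdots m_{i_1}$, acting from right to left, and $\Fix(w)$ denotes the number of vertices it fixes. Expanding $A^L$ gives
\begin{equation} \label{eqn:trace}
\int \lambda^L \, d\mu_p = \frac{\tr(A^L)}{|M(\F_p)|} = \sum_{w} \frac{\Fix(w)}{|M(\F_p)|},
\end{equation}
where the sum is over all $3^L$ words of length $L$.

A word is \emph{reduced} if no two consecutive letters are equal. Cancelling pairs $m_im_i$ turns any word into a reduced word with the same action. The reduced words are the vertices of a 3-regular tree, the Cayley graph of $\Z/2*\Z/2*\Z/2$. By Kesten \cite{K} and McKay \cite{McK}, the $L$-th moment of $\rho_3$ is the number of closed walks of length $L$ from a given vertex of the 3-regular tree. In other words,
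\begin{equation} \label{eqn:tree}
\int \lambda^L \rho_3(\lambda) \, d\lambda = \#\{\text{words of length $L$ reducing to the empty word}\}.
\end{equation}
Each of these words contributes exactly 1 to \eqref{eqn:trace}. It remains to show that the other words fix only a small proportion of the vertices.

\section{Planes through the origin} \label{sec:planes}

For $s \in \F_p^*$, define
\begin{equation} \label{eqn:param}
P_s(t) = \frac{1+s^2+t^2}{st} \, (1,s,t).
\end{equation}

\begin{lemma} \label{lem:param}
Every vertex with $xyz \neq 0$ equals $P_s(t)$ for some $s,t \in \F_p^*$. There are at least $(p-1)(p-3)$ such vertices, and at most $6(p-1)$ others.
\end{lemma}

\begin{proof}
A triple with $xyz \neq 0$ can be written uniquely as $(x,sx,tx)$ with $x,s,t \in \F_p^*$. After division by $x^2$, equation \eqref{eqn:markoff} reads $1+s^2+t^2=stx$. Hence $(s,t) \mapsto P_s(t)$ is a bijection from the pairs in $(\F_p^*)^2$ with $1+s^2+t^2 \neq 0$ onto the vertices with $xyz \neq 0$. For each $s$, at most two values of $t$ are excluded, which gives the lower bound.

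A vertex with $x=0$ has $y \neq 0$ and $z^2=-y^2$, so there are at most $2(p-1)$ of these. The same holds for the other two coordinates.
\end{proof}

For example, at the vertex $P_s(t)$ we have $yz-2x=(s^2+t^2-1)x$. So $m_1$ fixes this vertex exactly when $s^2+t^2=1$, which happens at most twice for each $s$. Slices on which one coordinate is constant behave less well, because a word can fix an entire slice. On the plane $z=0$, for instance, $m_1$ and $m_2$ are sign changes and $m_1m_2m_1m_2$ acts trivially.

\section{Fixed points of reduced words} \label{sec:fixed}

This section proves the following estimate, which is essentially the one suggested by the heuristic in \cite[Section 3]{dCM}.

\begin{theorem} \label{thm:fixed}
If $w$ is a reduced word of length $n \geq 1$, then
\[
\Fix(w) \leq (2^{n+1}+8)(p-1).
\]
\end{theorem}

We now regard $t$ as an indeterminate. Say that $f \in \F_p[t,t^{-1}]$ has \emph{type} $d \geq 1$ if
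\[
f = c_d t^d + c_{d-1}t^{d-1} + \cdots + c_{-d}t^{-d} \qquad \text{with } c_d \neq 0.
\]
The other coefficients are allowed to vanish. Types add under multiplication, and subtracting an element of smaller type does not change the type. An element $f$ of type $d$ has at most $2d$ zeros in $\F_p^*$, since $t^df$ is a polynomial of degree $2d$. For every $s \in \F_p^*$, the coordinates of
\[
P_s = \left( \frac{t+(1+s^2)t^{-1}}{s}, \ \ t+(1+s^2)t^{-1}, \ \ \frac{t^2+1+s^2}{s} \right)
\]
have types $(1,1,2)$. Applying $m_1,m_2,m_3$ in turn produces the types $(3,1,2)$, $(3,5,2)$, $(3,5,8)$. The general pattern is as follows.

\begin{lemma} \label{lem:growth}
Let $s \in \F_p^*$ and $n \geq 0$. Let $i_0,i_1,\ldots,i_n \in \{1,2,3\}$, with $i_0=3$ and no two consecutive terms equal. Then the coordinates of $m_{i_n}\cdots m_{i_1}P_s$ have types $a$, $b$ and $d=a+b$ in some order, where $a,b \geq 1$. The coordinate of type $d$ is in position $i_n$, and
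\[
n+2 \leq d \leq 2^n+1.
\]
\end{lemma}

\begin{proof}
For $n=0$, the types are $(1,1,2)$. Suppose the claim holds for $n$, and call the coordinates $f,g,h$, of types $a,b,d$ respectively. Since $i_{n+1} \neq i_n$, the next move changes $f$ or $g$, say $f$, and replaces it by $gh-f$. The product $gh$ has type $b+d>a$, so $gh-f$ has type $b+d$ as well. The new types are therefore $b$, $d$ and $b+d$, with the last in position $i_{n+1}$. Finally, $1 \leq b \leq d-1$ gives
\[
n+3 \leq d+1 \leq b+d \leq 2d-1 \leq 2^{n+1}+1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Write $w=m_{i_n}\cdots m_{i_1}$. Conjugating by the symmetry $(x,y,z) \mapsto (z,y,x)$ of $M(\F_p)$ exchanges the letters $m_1$ and $m_3$, and preserves both $m_2$ and the number of fixed points. We may therefore assume $i_1 \neq 3$.

Fix $s \in \F_p^*$. By Lemma~\ref{lem:growth}, some coordinate of $wP_s$ has type $d$ with $3 \leq d \leq 2^n+1$. The coordinates of $P_s$ have type at most 2, so the same coordinate of $wP_s-P_s$ also has type $d$. The moves are polynomial, so they commute with substituting a value for $t$. Hence $w$ fixes $P_s(t)$ for at most $2d \leq 2^{n+1}+2$ values of $t \in \F_p^*$. Now sum over the $p-1$ values of $s$, and add the at most $6(p-1)$ remaining vertices from Lemma~\ref{lem:param}.
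\end{proof}

\section{Proof of the Kesten-McKay law} \label{sec:proof}

Subtract \eqref{eqn:tree} from \eqref{eqn:trace}. What is left is the sum of $\Fix(w)/|M(\F_p)|$ over at most $3^L$ words, each of which acts as a reduced word of length between 1 and $L$. By Theorem~\ref{thm:fixed} and Lemma~\ref{lem:param},
\[
0 \leq \int \lambda^L \, d\mu_p - \int \lambda^L \rho_3(\lambda) \, d\lambda
\leq 3^L \cdot \frac{(2^{L+1}+8)(p-1)}{(p-1)(p-3)}
\leq 25 \cdot \frac{6^L}{p}.
\]
The last step uses $2^{L+1}+8 \leq 10 \cdot 2^L$ and $p-3 \geq 2p/5$. This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion} \label{sec:conclusion}

The error in Theorem~\ref{thm:main} tends to 0 for $L \leq c\log p$ whenever $c<1/\log 6=0.558\ldots$. We have not tried to optimize the base 6, but no base smaller than 3 can work for all $L$. Indeed, 3 is an eigenvalue of $A$, so for even $L$ the error is at least $3^L/|M(\F_p)|-(2\sqrt{2})^L$, and one may let $L \to \infty$ with $p$ fixed.

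The argument does not depend on whether the graph is connected. If $V$ is any nonempty union of components, restricting \eqref{eqn:trace} to $V$ bounds the error in its $L$-th moment by $3^L(2^{L+1}+8)(p-1)/|V|$. This is $O(6^L/p)$ as long as $V$ contains a fixed positive proportion of the vertices. In particular, it covers the giant component of \cite{BGS}, which is also considered in \cite{dCM}.

Finally, Lemma~\ref{lem:growth} holds over any field, with the same proof. Over an infinite field, it shows that every nonempty reduced word moves some point of the surface \eqref{eqn:markoff}. So the Markoff moves generate the free product $\Z/2*\Z/2*\Z/2$ in every characteristic, which recovers \cite[Proposition 1.5]{dCM} without passing to the Cayley cubic.

\end{document}
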